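\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Unipotent invariants of open stars]{Unipotent invariants of open stars in compactified Coxeter varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Muller's theorem that Lusztig's product decomposition of the unipotent quotients of a Coxeter variety extends to the open stars of its smooth compactification. We show that the open star of a rational Borel subgroup is affine and that its unipotent invariants form a polynomial ring. The theorem for any rational parabolic follows by taking an integral closure. The argument applies to every connected reductive group over a finite field, and needs no induction on the rank, no purity theorem and no point counting. It also shows that every one of Lusztig's coordinates has to be inverted.
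\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Among the varieties introduced by Deligne and Lusztig in \cite{DL}, those attached to Coxeter elements have a particularly explicit geometry. Lusztig described their quotients by finite unipotent groups in \cite{Lu}, as a step in the computation of their cohomology. We are concerned with the behaviour of these quotients at the boundary.

Let $X$ be a Coxeter variety of dimension $r$ for a connected reductive group $G$ over $\overline{\mathbb F_q}$ with Frobenius morphism $F$. Let $P$ be an $F$-stable parabolic subgroup, with unipotent radical $U_P$ and relative corank $d(P)$. Lusztig's result is an isomorphism $X/U_P^F \simeq S_P \times \mathbb G_m^{d(P)}$, in which $S_P$ is a Coxeter variety for $P/U_P$. The smooth compactification $\overline X$ of $X$ has one stratum $C_P$ for each such $P$, and the strata $C_Q$ with $Q \supseteq P$ make up an open set $C_P^*$. Muller proved in \cite{Mu} Theorem 1.4 that, once suitable coordinates are inverted, Lusztig's isomorphism extends to
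\begin{equation}\label{eq:intro}
    C_P^*/U_P^F \xrightarrow{\sim} S_P \times \mathbb A^{d(P)}. \tag{$*$}
\end{equation}
The case of maximal parabolics in the split group $\mathrm{GL}_d$, with the standard Coxeter element, had been obtained by Wang through blow-ups, see \cite{Wa} Section 4.2. Muller deduced from \eqref{eq:intro} a conjecture of Wang on the cohomology of the Deligne-Lusztig coverings of $X$, and a statement on Alvis-Curtis duality.

To our knowledge, the proof in \cite{Mu} is the only one available for general $(G,F)$. It establishes, by induction on the rank, that equivariant rational maps between Coxeter varieties are dominant. For maximal $P$, van der Waerden's purity theorem then produces an open immersion, whose surjectivity is checked by comparing the numbers of points of different Coxeter varieties. The general case requires a study of successive quotients, followed by a second use of purity and of point counting.

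We start instead from an $F$-stable Borel subgroup $B$, with unipotent radical $U$. Let $a_1, \ldots, a_r$ be Lusztig's coordinates on $X/U^F \simeq \mathbb G_m^r$, and let $D_1, \ldots, D_r$ be the components of $C_B^* \setminus X$, suitably numbered. The proof rests on two observations. First, $C_B^*$ is affine, since it lies in a big cell of the flag variety (Lemma \ref{lem:affine}). Second, $a_j^{-1}$ is regular on $C_B^*$ and vanishes exactly on $D_j$ (Lemma \ref{lem:orders}). The divisors $D_j$ meet in a single point, and it follows at once that
\begin{equation}\label{eq:intro-borel}
    \overline{\mathbb F_q}[C_B^*]^{U^F} = \overline{\mathbb F_q}[a_1^{-1}, \ldots, a_r^{-1}]. \tag{$**$}
\end{equation}
For $P \supseteq B$, the coordinate rings of the two sides of \eqref{eq:intro} are then the integral closure of one ring in one field, so they coincide. This gives the complete statement of Muller's theorem, and it settles the choice of coordinates, which was left open there: all of them are inverted.

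Section \ref{sec:notation} contains only known material, and we keep the notation of \cite{Mu} as far as possible. The proof is given in Section \ref{sec:proof}. No result of \cite{Mu} is used, but Lemma \ref{lem:orders} is indebted to that paper. The idea of controlling the Levi coordinates along a divisor by means of its stabilizer appears in \cite{Mu} Lemmas 2.1 and 2.3, and the remaining coordinate is shown to have nonzero order in the proof of \cite{Mu} Proposition 2.5. The affineness of open stars, which is our first step, is obtained in \cite{Mu} Corollary 2.6 as a consequence of \eqref{eq:intro}.

\section{Coxeter varieties and Lusztig's coordinates}\label{sec:notation}

All varieties are over $k = \overline{\mathbb F_q}$. We fix a connected reductive group $G$ and the Frobenius morphism $F$ of an $\mathbb F_q$-structure on $G$, and \textit{rational} means $F$-stable. The unipotent radical of a parabolic subgroup $P$ is denoted by $U_P$, and $L_P = P/U_P$.

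Recall that if a finite group $\Gamma$ acts on an irreducible affine variety $Y$, then $Y/\Gamma = \mathrm{Spec}\, k[Y]^\Gamma$ has function field $k(Y)^\Gamma$. The morphism $Y \to Y/\Gamma$ is finite and surjective, and its geometric fibres are the orbits.

\subsection{The compactification and its open stars}\label{subsec:strata}

Let $T \subset B$ be a rational maximal torus and a rational Borel subgroup. Put $U = U_B$, and let $B^-$ be the Borel subgroup opposite to $B$ and containing $T$. Let $\Delta$ be the set of simple reflections of the Weyl group, and let $w_0$ be the longest element. We fix a Coxeter element $c = s_1 \cdots s_r$, which means that $s_1, \ldots, s_r$ represent the $F$-orbits in $\Delta$.

Let $\mathcal B$ be the variety of Borel subgroups of $G$. For $w$ in the Weyl group, $X_G(w) \subseteq \mathcal B$ is the variety of those $B'$ such that $(B', F(B'))$ has relative position $w$. The group $G^F$ acts on it by conjugation. The \textit{Coxeter variety} is $X = X_G(c)$, and $\overline X$ denotes its closure in $\mathcal B$. As the $s_j$ are distinct, $\overline X$ is also the Bott-Samelson-Demazure-Hansen compactification of $X$.

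The standard rational parabolics, namely those containing $B$, are the groups $P_I$ for $I \subseteq \Delta$ stable under $F$. Any rational parabolic $P$ is $G^F$-conjugate to exactly one $P_I$. We then write $d(P)$ for the number of $F$-orbits in $\Delta \setminus I$, we write $c_I$ for the ordered product of the $s_j$ lying in $I$, and we set
\begin{equation*}
    C_P = \{B' \in X_G(c_I) \mid B' \subseteq P\}.
\end{equation*}
Thus $C_G = X$, and $C_{B'} = \{B'\}$ for a rational Borel subgroup $B'$. We use the following standard facts, for which see \cite{DL} Section 9, \cite{Lu} Paragraph 1.17 and \cite{Wa} Section 2.2, as well as \cite{BR} for irreducibility. The variety $\overline X$ is smooth, projective and irreducible of dimension $r$. Each $C_P$ is irreducible of dimension $r - d(P)$, and
\begin{equation}\label{eq:strata}
    \overline X = \bigsqcup_P C_P, \qquad \overline{C_P} = \bigsqcup_{Q \subseteq P} C_Q,
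\end{equation}
where $P$ and $Q$ run over rational parabolics. In particular, the irreducible components of $\overline X \setminus X$ are the divisors $\overline{C_M}$, with $M$ a maximal proper rational parabolic. Every point of $\overline{C_P}$ is a Borel subgroup of $P$, and so contains $U_P$. Hence $U_P^F$ acts trivially on $\overline{C_P}$.

\begin{definition}[\cite{Mu}]
    The \textit{open star} attached to a rational parabolic $P$ is $C_P^* = \bigsqcup_{Q \supseteq P} C_Q$.
\end{definition}

A rational parabolic is the intersection of the maximal proper rational parabolics above it. By \eqref{eq:strata}, $C_P^*$ is therefore obtained from $\overline X$ by removing the divisors $\overline{C_M}$ with $M \not\supseteq P$. It is open and $P^F$-stable.

The reflections $\sigma_j = w_0 s_j w_0$ are simple, and they also represent the $F$-orbits in $\Delta$. The rule
\begin{equation*}
    J(P_I) = \{j \mid \sigma_j \notin I\}
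\end{equation*}
is thus an inclusion-reversing bijection from the standard rational parabolics to the subsets of $\{1, \ldots, r\}$, and $|J(P)| = d(P)$. Define $M_i$ by $J(M_i) = \{i\}$, and put
\begin{equation*}
    D_i = \overline{C_{M_i}} \cap C_B^*.
\end{equation*}
This is a prime divisor of $C_B^*$, equal to the union of the $C_Q$ with $Q$ standard and $i \in J(Q)$. For every standard rational parabolic $P$, we get
\begin{equation}\label{eq:stars}
    C_P^* = C_B^* \setminus \bigcup_{i \notin J(P)} D_i, \qquad C_P = C_P^* \cap \bigcap_{i \in J(P)} D_i.
\end{equation}
In particular, $C_B^* \setminus X = \bigcup_i D_i$ and $\bigcap_i D_i = \{B\}$.

\subsection{Lusztig's coordinates and quotients}\label{subsec:lusztig}

Let $x_j: \mathbb G_a \to U$ parametrize the root subgroup of the simple root attached to $\sigma_j$. We consider the closed immersion
\begin{equation*}
    A: \mathbb A^r \to U, \qquad (t_1, \ldots, t_r) \mapsto x_1(t_1) \cdots x_r(t_r),
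\end{equation*}
and the Lang map $\mathcal L: U \to U$, $u \mapsto u^{-1}F(u)$, which is a finite \'etale $U^F$-torsor. By \cite{Lu} Theorem 2.6, there is an isomorphism
\begin{equation}\label{eq:lusztig}
    \mathcal L^{-1}\bigl(A(\mathbb G_m^r)\bigr) \xrightarrow{\sim} X, \qquad u \mapsto uB^-u^{-1}.
\end{equation}
In particular, every point of $X$ is opposite to $B$. The equation $\mathcal L(u) = A(a_1, \ldots, a_r)$ defines invertible functions $a_1, \ldots, a_r$ on $X$, and $(a_1, \ldots, a_r): X \to \mathbb G_m^r$ is a $U^F$-torsor. Hence $X$ is affine and
\begin{equation}\label{eq:laurent}
    k[X]^{U^F} = k[a_1^{\pm 1}, \ldots, a_r^{\pm 1}].
\end{equation}

Let $P = P_I$ and $J = J(P)$. We identify $L_P$ with the Levi subgroup $L \supseteq T$ of $P$. With $w_I$ the longest element of the Weyl group of $L$, consider the Coxeter variety
\begin{equation*}
    S_P = X_L\Bigl(\prod_{j \notin J} w_I \sigma_j w_I\Bigr)
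\end{equation*}
for $L$, the factors being ordered by increasing $j$. The group $P^F$ acts on it through $L^F$. The next statement is Lusztig's, see \cite{Lu} Corollary 2.10 and its proof, and it is recalled in \cite{Mu} Proposition 1.2. We include the deduction from \eqref{eq:lusztig}.

\begin{proposition}\label{prop:lusztig}
    The formula $\rho_P(B') = (B' \cap P)U_P/U_P$ defines a $P^F$-equivariant morphism $\rho_P: X \to S_P$. There is a finite morphism $(h_j)_{j \notin J}: S_P \to \mathbb G_m^{r - d(P)}$ such that $a_j = h_j \circ \rho_P$ for all $j \notin J$. Moreover, $(\rho_P, (a_j)_{j \in J})$ induces an isomorphism
    \begin{equation*}
        \theta_P: X/U_P^F \xrightarrow{\sim} S_P \times \mathbb G_m^J.
    \end{equation*}
\end{proposition}

\begin{proof}
Put $V = U \cap L$. Applied to $L$, \eqref{eq:lusztig} says that $S_P$ consists of the groups $v(B^- \cap L)v^{-1}$, where $v \in V$ satisfies $\mathcal L(v) = \prod_{j \notin J} x_j(h_j)$ with all $h_j \neq 0$. The functions $h_j$ make $S_P$ a $V^F$-torsor over $\mathbb G_m^{r-d(P)}$.

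The projection $\pi: U = U_P \rtimes V \to V$ commutes with $F$. It kills $x_j(t)$ if $j \in J$ and fixes it otherwise. Since $B^- \cap P = B^- \cap L$, we have $\rho_P(uB^-u^{-1}) = \pi(u)(B^- \cap L)\pi(u)^{-1}$. Applying $\pi$ to $\mathcal L(u) = A(a_1, \ldots, a_r)$ shows that $\rho_P$ is a morphism to $S_P$ and that $a_j = h_j \circ \rho_P$ for $j \notin J$. Equivariance is clear from the defining formula. Finally, $\theta_P$ is a morphism of torsors over $\mathbb G_m^r$ under the group $U^F/U_P^F = V^F$, so it is an isomorphism.
\end{proof}

For a rational parabolic $P = \gamma P_I \gamma^{-1}$ with $\gamma \in G^F$, one defines $S_P$, $\rho_P$ and $\theta_P$ from those of $P_I$ by conjugating by $\gamma$.

\subsection{The main theorem}

The following is \cite{Mu} Theorem 1.4, together with the affineness of $C_P^*$ and with the coordinates made explicit.

\begin{theorem}\label{thm:main}
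    For every rational parabolic $P$, the variety $C_P^*$ is affine. The composite of $\theta_P$ with the inversion of all the $\mathbb G_m$-coordinates extends to an isomorphism
    \begin{equation*}
        C_P^*/U_P^F \xrightarrow{\sim} S_P \times \mathbb A^{d(P)}.
    \end{equation*}
    The resulting morphism $q_P: C_P^* \to S_P \times \mathbb A^{d(P)}$ has the following properties.
    \begin{enumerate}
        \item It maps the $d(P)$ irreducible components of $C_P^* \setminus X$ onto the $d(P)$ subvarieties $S_P \times H$, with $H$ a coordinate hyperplane, and it maps $C_P$ onto $S_P \times \{0\}$.
        \item Its first component $C_P^* \to S_P$ is a $P^F$-equivariant extension of $\rho_P$, where $P^F$ acts on $S_P$ through $P^F/U_P^F$.
        \item The restriction $C_P \to S_P$ of this extension is a finite universal homeomorphism.
    \end{enumerate}
\end{theorem}

\section{Unipotent invariants of open stars}\label{sec:proof}

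\subsection{Affineness and orders along the boundary}

\begin{lemma}\label{lem:affine}
    The open star $C_B^*$ is affine.
\end{lemma}

\begin{proof}
Let $\Omega \subseteq \mathcal B$ be the big cell of Borel subgroups opposite to $B^-$. It is an affine open set containing $B$, and its complement is a divisor in the smooth variety $\mathcal B$. The points of $X$ are opposite to $B$, the variety $X$ is $G^F$-stable, and $B^-$ is $G^F$-conjugate to $B$. Therefore $X \subseteq \Omega$.

By Krull's principal ideal theorem, each irreducible component of $\overline X \setminus \Omega$ has codimension one in $\overline X$. Such a component misses $X$, so it is one of the $\overline{C_M}$. It also misses the point $B$, so $M \not\supseteq B$. Thus $C_B^* \subseteq \overline X \cap \Omega$, and $C_B^*$ is the complement of a divisor in the smooth affine variety $\overline X \cap \Omega$. This divisor is locally principal, so the inclusion of its complement is an affine morphism.
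\end{proof}

Let $v_i$ be the valuation of $k(X)$ giving the order of vanishing along $D_i$.

\begin{lemma}\label{lem:orders}
    We have $v_i(a_j) = 0$ for $i \neq j$, and $v_i(a_i) < 0$.
\end{lemma}

\begin{proof}
Let $i \neq j$, and let $Q$ be the standard rational parabolic with $J(Q) = \{1, \ldots, r\} \setminus \{j\}$. By Proposition \ref{prop:lusztig}, $a_j = h_j \circ \rho_Q$ for an invertible function $h_j$ on the curve $S_Q$. By \eqref{eq:strata} applied to $L_Q$, the points of the smooth projective curve $\overline{S_Q}$ outside $S_Q$ are the rational Borel subgroups of $L_Q$, and $Q^F$ permutes them transitively. The invariant function $\prod_{g \in Q^F} g^*h_j$ therefore has the same order at all these points, and it has no zero or pole elsewhere. Its divisor has degree zero, so the function is constant. Pulling back by $\rho_Q$ gives
\begin{equation*}
    \prod_{g \in Q^F} g^*a_j \in k^\times.
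\end{equation*}
Since $Q \subseteq M_i$, the group $Q^F$ stabilizes $\overline{C_{M_i}}$ and preserves $v_i$. Hence $|Q^F|\, v_i(a_j) = 0$.

Suppose now that $v_i(a_i) \geq 0$. Then $a_1, \ldots, a_r$ all belong to the valuation ring $\mathcal O$ of $v_i$. Let $u \in U(k(X))$ correspond to the generic point of $X$ under \eqref{eq:lusztig}, so that $\mathcal L(u) = A(a_1, \ldots, a_r) \in U(\mathcal O)$. As $\mathcal L$ is finite and $\mathcal O$ is integrally closed, we get $u \in U(\mathcal O)$. The natural morphism $\mathrm{Spec}\, \mathcal O \to \overline X \subseteq \mathcal B$ agrees with $uB^-u^{-1}$ at the generic point, hence everywhere by separatedness. So $D_i$ contains a Borel subgroup $B'$ opposite to $B$. This is impossible, because $B$ and $B'$ generate $G$ and are both contained in $M_i$.
\end{proof}

From now on we write $b_j = a_j^{-1}$. This function is invertible on $X$, so by Lemma \ref{lem:orders} its divisor on $C_B^*$ is $m_jD_j$ for some $m_j > 0$. Since $C_B^*$ is normal, \textit{$b_j$ is regular on $C_B^*$ and its zero set is $D_j$}.

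\subsection{The case of a Borel subgroup}

\begin{proposition}\label{prop:borel}
    We have $k[C_B^*]^{U^F} = k[b_1, \ldots, b_r]$.
\end{proposition}

\begin{proof}
The $b_j$ are regular and $U^F$-invariant, which gives one inclusion. For the other, consider $b = (b_1, \ldots, b_r): C_B^* \to \mathbb A^r$. Its fibre over the origin is $\bigcap_j D_j = \{B\}$. Thus $b$ maps the irreducible variety $D_i$, of dimension $r-1$, to the hyperplane $\{t_i = 0\}$ with one fibre consisting of a single point. By the theorem on the dimension of fibres, $b(D_i)$ is dense in this hyperplane. Consequently $v_i(\Phi(b)) = 0$ for every polynomial $\Phi \in k[t_1, \ldots, t_r]$ not divisible by $t_i$.

Let $f \in k[C_B^*]^{U^F}$ be nonzero. By \eqref{eq:laurent}, we can write $f = b_1^{n_1} \cdots b_r^{n_r}\, \Phi(b)$, with $n_i \in \mathbb Z$ and with $\Phi$ a polynomial divisible by none of the $t_i$. Then $n_im_i = v_i(f) \geq 0$ for all $i$, so $f \in k[b_1, \ldots, b_r]$.
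\end{proof}

\subsection{The case of an arbitrary rational parabolic}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After conjugating by an element of $G^F$, we may assume that $P$ is standard. Put $J = J(P)$ and
\begin{equation*}
    R = k[b_1, \ldots, b_r][b_j^{-1} \mid j \notin J], \qquad K = k(X)^{U_P^F}.
\end{equation*}
We compute the integral closure of $R$ in $K$ in two ways.

By \eqref{eq:stars}, $C_P^*$ is the open subset of $C_B^*$ where $\prod_{j \notin J} b_j \neq 0$. By Lemma \ref{lem:affine}, it is affine with $k[C_P^*] = k[C_B^*][b_j^{-1} \mid j \notin J]$. This ring is normal, and it is integral over $R$ by Proposition \ref{prop:borel}. It is thus the integral closure of $R$ in $k(X)$, and the integral closure of $R$ in $K$ is $k[C_P^*]^{U_P^F}$.

On the other hand, view $k[S_P]$ as a subring of $K$ through $\rho_P$. By Proposition \ref{prop:lusztig}, the ring $k[S_P][b_j \mid j \in J]$ is a polynomial ring over $k[S_P]$ with fraction field $K$, and $k[S_P]$ is finite over its subring $k[b_j^{\pm 1} \mid j \notin J]$. This polynomial ring is therefore finite over $R$, and it is normal because $S_P$ is smooth and irreducible. So it is also the integral closure of $R$ in $K$, and
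\begin{equation*}
    k[C_P^*]^{U_P^F} = k[S_P][b_j \mid j \in J].
\end{equation*}
This is the required isomorphism $C_P^*/U_P^F \simeq S_P \times \mathbb A^J$. By construction, $q_P$ restricts to $(\rho_P, (a_j^{-1})_{j \in J})$ on $X$.

It remains to check the three properties. As a quotient morphism, $q_P$ is finite and surjective. The irreducible components of $C_P^* \setminus X$ are the $D_i \cap C_P^*$ for $i \in J$. Since $D_i$ is the zero set of $b_i$, \eqref{eq:stars} gives equalities of sets
\begin{equation*}
    q_P^{-1}(S_P \times \{t_i = 0\}) = D_i \cap C_P^*, \qquad q_P^{-1}(S_P \times \{0\}) = C_P,
\end{equation*}
and (1) follows from surjectivity. The equivariance in (2) holds on the dense open set $X$, hence on $C_P^*$. Lastly, $C_P \to S_P \times \{0\}$ is finite and surjective. Its geometric fibres are $U_P^F$-orbits, and these are single points because $U_P^F$ acts trivially on $C_P$. It is therefore also universally injective, which proves (3).
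\end{proof}

\begin{thebibliography}{9}

\bibitem{BR}
C.~Bonnaf\'e and R.~Rouquier, \emph{On the irreducibility of Deligne--Lusztig varieties}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), no.~1, 37--39.

\bibitem{DL}
P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem{Lu}
G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. \textbf{38} (1976), 101--159.

\bibitem{Mu}
J.~Muller, \emph{Unipotent quotients in compactified Coxeter varieties}, preprint (2026), arXiv:2610.15278.

\bibitem{Wa}
H.~Wang, \emph{Sur la cohomologie de la compactification des vari\'et\'es de Deligne--Lusztig}, Ann. Inst. Fourier (Grenoble) \textbf{64} (2014), arXiv:1310.7259.

\end{thebibliography}

\end{document}
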